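\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ent}{\mathbb H}
\newcommand{\tip}{\mathrm{tip}}

\title{A Moore Bound for Subhypergraphs with Divisible Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The hypergraph Moore bound, conjectured by Feige, states that a dense uniform hypergraph has a small subhypergraph in which all degrees are even. We prove its analogue, up to a polylogarithmic factor, for every modulus $s$ with $3\le s\le r$, where $r$ is the uniformity. Let $\alpha=s/((r-1)s-r)$ and $(\log n)^{13}\le d\le n^{1/\alpha}$. We show that every $n$-vertex $r$-graph of average degree $d$ contains $s$ disjoint nonempty sets of edges with identical degree sequences and with at most $nd^{-\alpha}(\log n)^{14}$ edges in total. Their union has all degrees divisible by $s$, and in particular has minimum degree at least $s$. The exponent $\alpha$ is best possible, and was previously known to be attainable only for the much weaker requirement of average degree $s$, by a theorem of Kuang and Wang. When $d\ge n^{1/\alpha+\varepsilon}$, we find such a configuration with $O(\varepsilon^{-2})$ edges.
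\end{abstract}

\section{Introduction}
An \emph{$r$-graph} is a hypergraph whose edges all have $r$ vertices. If it has $n$ vertices and $m$ edges, its average degree is $rm/n$. We call an $r$-graph \emph{$s$-divisible} if it has at least one edge and all its degrees are multiples of $s$. This paper asks how small an $s$-divisible subhypergraph is forced by a given average degree. Let $z_r(n,d,s)$ be the least $z$ such that every $n$-vertex $r$-graph of average degree at least $d$ has an $s$-divisible subhypergraph on at most $z$ vertices. Define $u_r(n,d,s)$ and $t_r(n,d,s)$ in the same way, asking instead for minimum degree at least $s$ and for average degree at least $s$, respectively. Discarding isolated vertices shows that
\begin{equation}\label{eq:chain}
t_r(n,d,s)\le u_r(n,d,s)\le z_r(n,d,s).
\end{equation}

All three functions generalize the girth problem for graphs, and the first is now well understood. Put
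\[
\alpha_{r,s}=\frac{s}{(r-1)s-r},\qquad\text{so that}\qquad 1+\frac1{\alpha_{r,s}}=r-\frac rs .
\]
Janzer, Sudakov and Tomon~\cite{JST} proved a conjecture of Feige and Wagner~\cite{FW} by showing that $t_2(n,d,s)$ equals $nd^{-\alpha_{2,s}}$ up to a polylogarithmic factor when $s>2$ and $d\le n^{1/\alpha_{2,s}}$. Kuang and Wang~\cite{KW} obtained the corresponding estimate for all $r\ge3$ and $s>r/(r-1)$. In both cases the lower bound comes from a random construction.

Conditions on every degree are harder to meet than a condition on the average. The study of small subgraphs of large minimum degree goes back to Erd\H{o}s, Faudree, Rousseau and Schelp~\cite{EFRS}, and the order of $u_2(n,d,s)$ was found only recently, up to a polylogarithmic factor, by Hunter, Janzer, Janzer and Sudakov~\cite{HJJS}. Divisible subgraphs, with no restriction on their order, are the main tool of Alon, Friedland and Kalai~\cite{AFK} for finding regular subgraphs. A $2$-divisible hypergraph is an \emph{even cover}, and small even covers correspond to low-weight codewords in codes with sparse parity-check matrices~\cite{NV}. Feige~\cite{Feige} conjectured that $z_r(n,d,2)=O(nd^{-\alpha_{r,2}}\log n)$. Guruswami, Kothari and Manohar~\cite{GKM} proved this up to a polylogarithmic factor. The sharp form, known as the hypergraph Moore bound, is due to Bandeira, Kunisky, Nizi\'c-Nikolac, Pesenti and Wang~\cite{BKNPW} and to Schmidhuber and Hastings (see the references in~\cite{KW}).

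Thus, for $s=2$, the two ends of~\eqref{eq:chain} have the same exponent. It is natural to ask whether this is special to parity.

\begin{problem}\label{prob}
For fixed integers $r,s\ge3$, do $t_r(n,d,s)$, $u_r(n,d,s)$ and $z_r(n,d,s)$ agree up to polylogarithmic factors?
\end{problem}

The best earlier bound on $u_r$ that we know for $r,s\ge3$ is $u_r(n,d,s)\le t_r(n,d,r(s-1))$, obtained by deleting vertices of small degree. For $r=s=3$ it gives roughly $nd^{-2/3}$, whereas the lower bound is of order $n/d$.

We answer Problem~\ref{prob} affirmatively whenever $s\le r$, and we find a more rigid structure than a divisible subhypergraph. Borrowing a term from design theory, we call a family of $s$ pairwise disjoint nonempty sets of edges an \emph{$s$-trade} if every vertex has the same degree in all $s$ sets. The union of an $s$-trade is $s$-divisible.

\subsection{The case \texorpdfstring{$d\le n^{1/\alpha_{r,s}}$}{of moderate density}}

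\begin{theorem}\label{thm:main}
Fix integers $3\le s\le r$. Let $n$ be sufficiently large and let $(\log n)^{13}\le d\le n^{1/\alpha_{r,s}}$. Then every $n$-vertex $r$-graph of average degree at least $d$ contains an $s$-trade in which the number of edges and the number of vertices covered are both at most
\[
nd^{-\alpha_{r,s}}(\log n)^{14}.
\]
\end{theorem}

For divisibility, the lower bound on $d$ can be replaced by a constant.

\begin{corollary}\label{cor:main}
Fix integers $3\le s\le r$. There is $c>0$ such that, for all sufficiently large $n$ and all $rs\log s\le d\le n^{1/\alpha_{r,s}}$,
\[
c\,nd^{-\alpha_{r,s}}\le t_r(n,d,s)\le u_r(n,d,s)\le z_r(n,d,s)\le nd^{-\alpha_{r,s}}(\log n)^{14}.
\]
\end{corollary}

The first inequality is due to Kuang and Wang~\cite{KW}. They also show that $t_r(n,n^{1/\alpha_{r,s}},s)$ is at least of order $\log n/\log\log n$, so the logarithmic factor cannot be removed altogether. We have not tried to optimize its exponent.

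Feige stated his conjecture for sparse binary vectors. In that language, we obtain the following zero-sum theorem.

\begin{corollary}\label{cor:group}
Fix integers $3\le s\le r$ and a finite abelian group $G$ of exponent $s$. Let $n$ be sufficiently large and let $(\log n)^{14}\le d\le n^{1/\alpha_{r,s}}$. Then every set of at least $nd$ vectors in $G^n$, each with exactly $r$ nonzero coordinates, has a nonempty subset of size $O(nd^{-\alpha_{r,s}}(\log n)^{14})$ whose sum is zero.
\end{corollary}

\subsection{The case \texorpdfstring{$d\ge n^{1/\alpha_{r,s}+\varepsilon}$}{of high density}}

Polynomially above the threshold, the size of the trade no longer depends on $n$.

\begin{theorem}\label{thm:high}
Fix integers $3\le s\le r$. There is $C=C(r,s)$ such that, for every $0<\varepsilon\le1$ and all sufficiently large $n$, every $n$-vertex $r$-graph of average degree at least $n^{1/\alpha_{r,s}+\varepsilon}$ contains an $s$-trade with at most $C\varepsilon^{-2}$ edges.
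\end{theorem}

In Tur\'an terms, let $\mathcal D_{r,s,t}$ be the family of $s$-divisible $r$-graphs on at most $t$ vertices. Theorem~\ref{thm:high} and the lower bound in~\cite{KW} show that, for fixed large $t$ and all sufficiently large $n$,
\[
\tfrac1r\,n^{r-r/s}\le\operatorname{ex}_r(n,\mathcal D_{r,s,t})\le n^{r-r/s+O(t^{-1/2})}.
\]
The same bounds hold if we forbid all $r$-graphs of minimum degree at least $s$ on at most $t$ vertices.

Some cases of Theorem~\ref{thm:high} follow from earlier work, apart from the dependence on $\varepsilon$. If $r$ is even, and $s$ is even or equal to $3$, one can regard edges as pairs of $(r/2)$-sets and apply Janzer's theorems on regular subgraphs~\cite{Janzer1,Janzer2}. This reduction does not give Theorem~\ref{thm:main}.

Our method does not reach $s>r$, and Problem~\ref{prob} remains open in that range.

\subsection{Proof Overview}

Consider first $r=s=3$ and a $3$-graph with $n^{2+\varepsilon}$ edges. Three edges through a common pair form a configuration that is divisible except at three loose vertices, and by convexity there are about $n^{2+3\varepsilon}$ such configurations. Now glue three of them along two of their loose vertices. The result again has only three loose vertices, and the count becomes $n^{2+9\varepsilon}$. After a bounded number of rounds the count exceeds $n^3$, so many configurations share all their loose vertices, and one more gluing closes them up.

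For smaller $d$ we begin with a random set of $\ell$ edges, where $\ell$ is slightly larger than $nd^{-\alpha_{r,s}}$, and we glue along unordered collections of vertices. The difficulty is that the glued copies need not be edge-disjoint, since the vertices along which we glue may determine much of the configuration. Lemma~\ref{lem:kernel} splits a random configuration into a determined \emph{kernel} and a well-spread \emph{petal}. The kernel occurs in all $s$ copies, so it can be discarded without affecting divisibility. However, discarding it may destroy the entropy that the gluing was meant to gain.

We control this loss with a weighted spreadness condition (Lemma~\ref{lem:iteration}). It assigns all the entropy needed for the next gluing to the edges whose loose vertices will survive that gluing. The condition is inherited by subsets, so it holds for the petal whatever the kernel is. It follows that the surplus entropy is multiplied by about $s-1$ in each round, which is why we need $s\ge3$. The assumption $s\le r$ ensures that a single edge has enough entropy to pay for one loose vertex. A preliminary gluing along $r\bmod s$ vertices of each edge deals with the case $s\nmid r$.

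Several ingredients are borrowed. Gluing conditionally independent copies is standard in the entropy approach to Sidorenko's conjecture~\cite{CKLL,Szegedy}, and repeated gluing has been used for the Brown--Erd\H{o}s--S\'os problem~\cite{CGLS,JMMS}. Working with $\ell$ edges at once parallels the Kikuchi graphs of~\cite{GKM}. Lemma~\ref{lem:kernel} is an entropy form of the spread approximation of Kupavskii and Zakharov~\cite{KZ}, and our encoding of colours is Sarkaria's~\cite{Sarkaria}.

\section{Preliminaries}
Logarithms are natural, and all random variables take finitely many values. We write $\Ent(X)$ for Shannon entropy, and we use the chain rule, subadditivity and the fact that conditioning does not increase entropy. We also need two elementary estimates.

\begin{lemma}\label{lem:entropy}
\leavevmode
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item Let $Y\subseteq X$ be random subsets of a finite set. If $c$ is a function such that $\Pr(U\subseteq X)\le e^{-c(U)}$ for every set $U$, then $\Ent(Y)\ge\E c(Y)$.
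\item Let $B$ be a random multiset on a ground set of size $N$, and let $0<p\le1/2$. Then $\Ent(B)\le\log(1/p)\,\E|B|+2pN$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), note that $\Pr(Y=U)\le\Pr(U\subseteq X)\le e^{-c(U)}$. For (b), the weights $\nu(B)=p^{|B|}(1-p)^N$ sum to one over all multisets. Hence Gibbs' inequality gives $\Ent(B)\le\E\log(1/\nu(B))$, and we use $-\log(1-p)\le2p$.
\end{proof}

The last gluing uses the spread lemma, which originates in the work of Alweiss, Lovett, Wu and Zhang~\cite{ALWZ}.

\begin{lemma}[Frankston, Kahn, Narayanan and Park~\cite{FKNP}]\label{lem:spread}
There is an absolute constant $C_0$ with the following property. Let $k\ge2$, and let $Y$ be a random subset of a finite set $\Omega$ such that $|Y|\le k$ always and $\Pr(U\subseteq Y)\le\rho^{|U|}$ for every $U\subseteq\Omega$. Suppose that $C_0\rho\log k\le p\le1$, and keep each element of $\Omega$ independently with probability $p$. Then, with probability at least $1/2$, the kept elements contain a set in the support of $Y$.
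\end{lemma}

The next two results are needed only for Corollary~\ref{cor:main}. The first is a special case of a classical bound on the Davenport constant.

\begin{lemma}[see {\cite[Theorem 1.1]{AGP}}]\label{lem:davenport}
For $s\ge3$, every sequence of at least $sn\log s$ elements of $\Z_s^n$ has a nonempty subsequence with sum zero.
\end{lemma}

\begin{theorem}[Kuang and Wang~\cite{KW}]\label{thm:KW}
For fixed $r\ge3$ and $s>r/(r-1)$, there is $c>0$ such that $t_r(n,d,s)\ge c\,nd^{-\alpha_{r,s}}$ for all sufficiently large $n$ and all $s\le d\le n^{1/\alpha_{r,s}}$.
\end{theorem}

\section{Kernels and gluing}
We first show that, at a controlled cost in entropy, a random set can be made well spread by fixing a part of it.

\begin{lemma}\label{lem:kernel}
Let $X$ be a random subset of a finite set $\Omega$, let $Z$ be a function of $X$, and let $\sigma>0$. There is a function $K$ of $X$ which determines both $Z$ and a set $T\subseteq X$, such that $P=X\setminus T$ has the following properties.
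\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $\Pr(U\subseteq P\mid K)\le e^{-\sigma|U|}$ for every $U\subseteq\Omega$ and every value of $K$.
\item $\Ent(P\mid K)\ge\Ent(X)-\Ent(Z)-\sigma\,\E|T|-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a value of $Z$. Let $\mu$ be the conditional distribution of $X$, and let $\mathcal F_1$ be its support. As long as $\mathcal F_i$ is nonempty, choose an inclusion-maximal set $T_i\subseteq\Omega$ such that $\mathcal G_i=\{F\in\mathcal F_i:T_i\subseteq F\}$ satisfies
\begin{equation}\label{eq:kernel}
\mu(\mathcal G_i)\ge e^{-\sigma|T_i|}\mu(\mathcal F_i),
\end{equation}
and put $\mathcal F_{i+1}=\mathcal F_i\setminus\mathcal G_i$. Such a set exists because the empty set satisfies~\eqref{eq:kernel}. The nonempty families $\mathcal G_i$ partition $\mathcal F_1$. If $X\in\mathcal G_i$, we set $K=(Z,i)$ and $T=T_i$.

Part (a) is trivial if $U$ is empty or meets $T_i$. Otherwise, the maximality of $T_i$ gives
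\[
\mu(\{F\in\mathcal G_i:U\subseteq F\})<e^{-\sigma(|T_i|+|U|)}\mu(\mathcal F_i)\le e^{-\sigma|U|}\mu(\mathcal G_i),
\]
as required. For (b), we use~\eqref{eq:kernel} and $\mu(\mathcal G_i)=\mu(\mathcal F_i)-\mu(\mathcal F_{i+1})$ to obtain
\begin{align*}
\sum_i\mu(\mathcal G_i)\log\frac1{\mu(\mathcal G_i)}
&\le\sigma\sum_i\mu(\mathcal G_i)|T_i|+\sum_i\bigl(\mu(\mathcal F_i)-\mu(\mathcal F_{i+1})\bigr)\log\frac1{\mu(\mathcal F_i)}\\
&\le\sigma\sum_i\mu(\mathcal G_i)|T_i|+\int_0^1\log\frac1t\,dt .
\end{align*}
Averaging over $Z$ gives $\Ent(K\mid Z)\le\sigma\E|T|+1$. Since $\Ent(P\mid K)=\Ent(X\mid K)=\Ent(X)-\Ent(K)$, part (b) follows.
\end{proof}

In the setting of Lemma~\ref{lem:kernel}, sample $K$, and then sample independent copies $P_i$ ($i\in\Z_s$) of $P$ conditioned on $K$. We say that
\[
X^+=\bigcup_{i\in\Z_s}P_i\times\{i\}\subseteq\Omega\times\Z_s
\]
is obtained by \emph{gluing $X$ along $Z$ with threshold $\sigma$}. Each pair $(K,T\cup P_i)$ has the same distribution as $(K,X)$. In particular, the $s$ sets $T\cup P_i$ all give the same value of $Z$.

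\begin{lemma}\label{lem:glue}
The random set $X^+$ has the following properties.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $\Ent(X^+)\ge\Ent(P)+(s-1)\Ent(P\mid K)$.
\item If $U=\bigcup_iU_i\times\{i\}$ and $h\in\Z_s$, then $\Pr(U\subseteq X^+)\le\Pr(U_h\subseteq X)\,e^{-\sigma(|U|-|U_h|)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $X^+$ determines every $P_i$, so
\[
\Ent(X^+)\ge\Ent(P_0)+\Ent(P_1,\dots,P_{s-1}\mid P_0,K)=\Ent(P)+(s-1)\Ent(P\mid K).
\]
For (b), write $\Pr(U\subseteq X^+)=\E\prod_i\Pr(U_i\subseteq P\mid K)$. Apply Lemma~\ref{lem:kernel}(a) to each factor with $i\ne h$, and use $P\subseteq X$ for the remaining factor.
\end{proof}

\section{The range \texorpdfstring{$3\le s\le r$}{3 <= s <= r}}
All the upper bounds come from the following statement.

\begin{proposition}\label{prop:main}
Fix integers $3\le s\le r$. There are $C$ and $n_0$ such that the following holds for $n\ge n_0$. Let $\ell$ be an integer with $1\le\ell\le n/2$, and let $6\log\log n\le\lambda\le\log n$. Every $n$-vertex $r$-graph $H$ with
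\begin{equation}\label{eq:edges}
e(H)\ge e^{2\lambda}\,\ell\,(n/\ell)^{r-r/s}
\end{equation}
contains an $s$-trade with at most $C\ell(\lambda^{-1}\log n)^2$ edges.
\end{proposition}

We fix $H$, $\ell$ and $\lambda$ as in the proposition until the end of Section~\ref{sec:closing}. By taking $n_0$ large, we may assume that $\lambda$ exceeds any given constant depending on $r$ and $s$.

\subsection{Upper bound via iterated gluing}

Write $r=a+sq$ with $0\le a<s$ and $q\ge1$. Split each edge $f$ of $H$, once and for all, into a \emph{core} of $a$ vertices, a \emph{middle} of $(s-1)q$ vertices and a \emph{tip} $f^{\tip}$ of $q$ vertices. Put
\[
L=\log(n/\ell),\qquad W=(s-1)qL,\qquad b=2s\ell+1 .
\]

For $j\ge0$, let $\Omega_j=E(H)\times\Z_s^j$, so that $\Omega_{j+1}=\Omega_j\times\Z_s$. An element $x=(f,i_1,\dots,i_j)$ has \emph{underlying edge} $f_x=f$ and \emph{colour} $\chi(x)=i_1+\dots+i_j\in\Z_s$. For $X\subseteq\Omega_j$, let $D(X)$ be the number of ordered pairs of distinct elements of $X$ with the same underlying edge.

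Let $\Gamma$ be the abelian group generated by symbols $g_i$ ($i\in\Z_s$) subject only to $\sum_ig_i=0$. For $S\subseteq V(H)$, let $[S,i]\in\Gamma^{V(H)}$ be the vector equal to $g_i$ on $S$ and to zero elsewhere. The automorphism $\tau:g_i\mapsto g_{i+1}$ acts on such vectors coordinatewise, and
\begin{equation}\label{eq:rotate}
\sum_{i\in\Z_s}\tau^i\zeta=0\qquad\text{for every }\zeta\in\Gamma^{V(H)}.
\end{equation}
For $X\subseteq\Omega_j$, define $\partial X=\sum_{x\in X}[f_x,\chi(x)]$. Then $\partial(X\times\{i\})=\tau^i\partial X$. Moreover, $\partial X$ vanishes at a vertex exactly when that vertex lies in equally many elements of each colour. Hence:
\begin{equation}\label{eq:trade}
\text{if $X\ne\varnothing$, $D(X)=0$ and $\partial X=0$, then the colour classes of $X$ form an $s$-trade.}
\end{equation}

For $j\ge1$, call $(f,i_1,\dots,i_j)$ \emph{active} if $i_2=\dots=i_j=0$. Thus every element of $\Omega_1$ is active. Let $A(X)$ be the set of active elements of $X$, and define
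\[
\partial^{\tip}X=\sum_{x\in A(X)}[f_x^{\tip},\chi(x)],\qquad
R(X)=\partial X-\partial^{\tip}X,\qquad
c(X)=\lambda|X|+W|A(X)| .
\]
All three are additive over disjoint unions. In each round after the first we glue along $R(X)$, so that only the tips of active elements remain loose.

We will use Lemma~\ref{lem:entropy}(b) with $p=\ell/n$ in the following form. If $\zeta$ is a sum of a random number $N$ of vectors of the form $[\{v\},i]$, then $\zeta$ is determined by a multiset of size $N$ on $V(H)\times\Z_s$, and so
\begin{equation}\label{eq:boundary}
\Ent(\zeta)\le L\,\E N+2s\ell .
\end{equation}

\begin{lemma}\label{lem:iteration}
For every $j\ge1$ there is a random set $X_j\subseteq\Omega_j$ with the following properties.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $|X_j|\le s^j\ell$ and $|A(X_j)|\le s\ell$ always.
\item $\Pr(U\subseteq X_j)\le e^{-c(U)}$ for every $U\subseteq\Omega_j$.
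\item $\Ent(R(X_j))\le W\,\E|A(X_j)|+2s\ell$.
\item The \emph{surplus} $\Phi_j=\Ent(X_j)-\E c(X_j)$ is at least $(s-1)^j\lambda\ell/2$.
\item $\E D(X_j)\le s^{3j}e^{-\lambda}\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
We construct the sets recursively. Along the way we verify (i)--(iii) and the inequality
\begin{equation}\label{eq:growth}
\Phi_{j+1}\ge(s-1)(\Phi_j-b)\qquad(j\ge0),
\end{equation}
where by convention $\Phi_0=\lambda\ell$. Properties (iv) and (v) are deduced at the end.

\medskip
\noindent\textbf{Step 1: Gluing along the cores.}
\medskip

Put
\[
\sigma_0=\Bigl(r-\frac rs\Bigr)L+2\lambda,\qquad \sigma=\sigma_0-aL-\lambda .
\]
Since $r-r/s\ge s-1\ge a$, we have $\lambda\le\sigma\le\sigma_0$. Also,
\begin{equation}\label{eq:average}
\sigma_0+(s-1)\sigma=(s-1)(r-a)L+(s+1)\lambda\ge s(W+\lambda).
\end{equation}
Let $X_0$ be a uniformly random $\ell$-element subset of $E(H)$. By~\eqref{eq:edges},
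\[
\Pr(U\subseteq X_0)\le(\ell/e(H))^{|U|}\le e^{-\sigma_0|U|}\qquad\text{for every }U\subseteq E(H).
\]
Let $Z$ be the multiset union of the cores of the edges in $X_0$. Obtain $X_1$ by gluing $X_0$ along $Z$ with threshold $\sigma$, and let $K,T,P,P_i$ be as in that construction. Property (i) is immediate.

For (ii), apply Lemma~\ref{lem:glue}(b) with $U_h$ the largest of the sets $U_i$. As $|U_h|\ge|U|/s$ and $\sigma_0\ge\sigma$, inequality~\eqref{eq:average} gives
\[
\Pr(U\subseteq X_1)\le e^{-\sigma_0|U_h|-\sigma(|U|-|U_h|)}\le e^{-(W+\lambda)|U|}=e^{-c(U)} .
\]

The multiset union of the cores of the edges in $P_i$ is determined by $Z$ and $T$, so it does not depend on $i$. By~\eqref{eq:rotate}, the cores contribute zero to $\partial X_1$. Therefore $R(X_1)$ is the contribution of the middles, which is a sum of $(s-1)q|X_1|$ vectors $[\{v\},i]$. Now~\eqref{eq:boundary} gives (iii).

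By Lemma~\ref{lem:entropy}, we have $\Ent(X_0)\ge\sigma_0\ell$, $\Ent(P)\ge\sigma_0\E|P|$ and $\Ent(Z)\le a\ell L+2\ell$. Since $|T|=\ell-|P|$, Lemma~\ref{lem:kernel}(b) yields
\[
\Ent(P\mid K)\ge\sigma_0\ell-a\ell L-2\ell-\sigma(\ell-\E|P|)-1\ge\sigma\E|P|+\lambda\ell-b .
\]
By Lemma~\ref{lem:glue}(a) and~\eqref{eq:average},
\[
\Ent(X_1)\ge s(W+\lambda)\E|P|+(s-1)(\lambda\ell-b)=\E c(X_1)+(s-1)(\Phi_0-b).
\]
This is~\eqref{eq:growth} for $j=0$.

\medskip
\noindent\textbf{Step 2: Gluing along $R(X_j)$.}
\medskip

Let $j\ge1$, and suppose that $X_j$ satisfies (i)--(iii). Obtain $X_{j+1}$ by gluing $X_j$ along $Z=R(X_j)$ with threshold $\lambda$, and let $K,T,P,P_i$ now refer to this construction. We have $A(X_{j+1})=A(P_0)\times\{0\}$, which gives (i). Similarly, for $U=\bigcup_iU_i\times\{i\}$ we have
\begin{equation}\label{eq:cost}
c(U)=c(U_0)+\lambda(|U|-|U_0|).
\end{equation}
Thus (ii) follows from Lemma~\ref{lem:glue}(b) with $h=0$.

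The vector $R(P_i)=Z-R(T)$ does not depend on $i$. Hence, by~\eqref{eq:rotate},
\[
\partial X_{j+1}=\sum_{i\in\Z_s}\tau^i\bigl(R(P_i)+\partial^{\tip}P_i\bigr)=\sum_{i\in\Z_s}\tau^i\partial^{\tip}P_i .
\]
The term with $i=0$ equals $\partial^{\tip}X_{j+1}$, so $R(X_{j+1})=\sum_{i\ne0}\tau^i\partial^{\tip}P_i$. This is a sum of $q\sum_{i\ne0}|A(P_i)|$ vectors $[\{v\},i']$. The sets $P_i$ are identically distributed, so the expected number of summands is $(s-1)q\,\E|A(X_{j+1})|$. Again~\eqref{eq:boundary} gives (iii).

It remains to estimate the surplus. By Lemma~\ref{lem:kernel}(b) and property (iii) of $X_j$,
\begin{align*}
\Ent(P\mid K)&\ge\bigl(\Phi_j+\lambda\E|X_j|+W\E|A(X_j)|\bigr)-\bigl(W\E|A(X_j)|+2s\ell\bigr)-\lambda\E|T|-1\\
&=\Phi_j+\lambda\E|P|-b .
\end{align*}
By Lemma~\ref{lem:entropy}(a) and property (ii) of $X_j$, we also have $\Ent(P)\ge\E c(P)$. Lemma~\ref{lem:glue}(a) and~\eqref{eq:cost} now give
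\[
\Ent(X_{j+1})\ge\E c(P)+(s-1)\lambda\E|P|+(s-1)(\Phi_j-b)=\E c(X_{j+1})+(s-1)(\Phi_j-b),
\]
which is~\eqref{eq:growth}.

\medskip
\noindent\textbf{Step 3: The surplus and the repeated edges.}
\medskip

Since $s\ge3$, inequality~\eqref{eq:growth} implies $\Phi_{j+1}-2b\ge(s-1)(\Phi_j-2b)$. As $\lambda$ is large, $\Phi_0-2b\ge\lambda\ell/2$, and (iv) follows.

For (v), note that $D(X_0)=0$ and that every gluing above has threshold at least $\lambda$. Consider the gluing that produces $X_{j+1}$, where $j\ge0$. Pairs lying within a single $P_i$ contribute at most $s\,\E D(X_j)$ to $\E D(X_{j+1})$. Now let $i\ne i'$, and condition on $K$ and $P_i$. Each element of $P_i$ shares its underlying edge with $s^j$ elements of $\Omega_j$, and each of these lies in $P_{i'}$ with conditional probability at most $e^{-\lambda}$. Since $|P_i|\le s^j\ell$, induction gives
\[
\E D(X_{j+1})\le s\,\E D(X_j)+s^{2j+2}e^{-\lambda}\ell\le s^{3j+3}e^{-\lambda}\ell .\qedhere
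\]
\end{proof}

\subsection{Closing the configuration}\label{sec:closing}

Once the surplus is large enough, we can afford to fix the remaining tips and the few repeated edges as well.

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Let $J\ge1$ be the least integer with $(s-1)^J\lambda\ge(4r+5)\log n$. Since $\lambda\le\log n$ and $s\le(s-1)^2$, and since $\lambda$ is large,
\begin{equation}\label{eq:J}
s^J\le\bigl(s(4r+5)\lambda^{-1}\log n\bigr)^2\le(\log n)^2 .
\end{equation}
Let $X=X_J$ be given by Lemma~\ref{lem:iteration}, and let $B$ be the set of elements of $X$ that share their underlying edge with another element of $X$. By (v), \eqref{eq:J} and $e^\lambda\ge(\log n)^6$, we have $\E|B|\le\E D(X)\le\ell$. As $|\Omega_J|\le n^{r+1}$, Lemma~\ref{lem:entropy}(b) with $p=1/|\Omega_J|$ gives
\[
\Ent(B)\le(r+1)\ell\log n+2 .
\]
By (i) and~\eqref{eq:boundary}, we have $\Ent(\partial^{\tip}X)\le qs\ell L+2s\ell\le r\ell\log n+2s\ell$. Together with (iii), this shows that $Z=(R(X),\partial^{\tip}X,B)$ satisfies
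\[
\Ent(Z)+1\le W\E|A(X)|+(2r+2)\ell\log n
\]
for large $n$. Apply Lemma~\ref{lem:kernel} to $X$ and $Z$ with $\sigma=\lambda$. By (iv) and the choice of $J$,
\[
\Ent(P\mid K)\ge\Phi_J+\lambda\E|P|-(2r+2)\ell\log n>0 .
\]
We may therefore condition on a value of $K$ for which $P$ is nonempty with positive probability. All probabilities below refer to this conditioning, under which $T$, $B$ and $\partial X$ are fixed.

An element of $B\setminus T$ would lie in $P$ with probability one, contrary to Lemma~\ref{lem:kernel}(a). Hence $B\subseteq T$, and so $D(P)=0$ always. Moreover, $\partial P=\partial X-\partial T$ is a fixed vector $\zeta$. If $\zeta=0$, then any nonempty value of $P$ gives an $s$-trade by~\eqref{eq:trade}, and it has at most $s^J\ell$ edges.

Suppose that $\zeta\ne0$, so that $P$ is never empty. Let $Y\subseteq E(H)$ be the set of underlying edges of $P$. Then $|Y|\le s^J\ell\le n^2$. Each edge underlies $s^J$ elements of $\Omega_J$, so a union bound and Lemma~\ref{lem:kernel}(a) give
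\[
\Pr(U\subseteq Y)\le(s^Je^{-\lambda})^{|U|}\le(\log n)^{-4|U|}\qquad\text{for every }U\subseteq E(H).
\]
Assign the edges of $H$ independently and uniformly to $2s$ classes. For large $n$, Lemma~\ref{lem:spread} applies with $p=1/(2s)$, so each class contains a value of $Y$ with probability at least $1/2$. Some assignment therefore has at least $s$ such classes. This gives values $Q_i$ ($i\in\Z_s$) of $P$ whose sets of underlying edges are pairwise disjoint.

The set $Q=\bigcup_iQ_i\times\{i\}\subseteq\Omega_{J+1}$ is nonempty and has $D(Q)=0$. By~\eqref{eq:rotate}, it satisfies $\partial Q=\sum_i\tau^i\zeta=0$. By~\eqref{eq:trade}, it gives an $s$-trade with at most $s^{J+1}\ell$ edges. In both cases, the first inequality in~\eqref{eq:J} completes the proof.
\end{proof}

\subsection{The regime \texorpdfstring{$d\le n^{1/\alpha_{r,s}}$}{of moderate density}}

Write $\alpha=\alpha_{r,s}$. Since $1/\alpha=r-1-r/s\ge s-2\ge1$, we have $\alpha\le1$.

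\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $w=nd^{-\alpha}\ge1$, and set
\[
\lambda=6\log\log n,\qquad \ell=\bigl\lceil w\bigl(r(\log n)^{12}\bigr)^{\alpha}\bigr\rceil .
\]
As $d\ge(\log n)^{13}$, we have $\ell\le n(r/\log n)^\alpha+1\le n/2$ for large $n$. Moreover,
\[
e^{2\lambda}\ell(n/\ell)^{r-r/s}=(\log n)^{12}\,n\,(n/\ell)^{1/\alpha}\le nd/r ,
\]
so~\eqref{eq:edges} holds. Since $\ell\le2rw(\log n)^{12}$, Proposition~\ref{prop:main} gives an $s$-trade with
\[
O\bigl(w(\log n)^{14}(\log\log n)^{-2}\bigr)
\]
edges. The number of vertices covered is at most $r$ times this. For large $n$, both quantities are at most $w(\log n)^{14}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
By Theorem~\ref{thm:KW} and~\eqref{eq:chain}, only the last inequality needs proof. For $d\ge(\log n)^{13}$ it follows from Theorem~\ref{thm:main}. For smaller $d$ its right-hand side is at least $n$, so any $s$-divisible subhypergraph will do. The hypergraph has at least $sn\log s$ edges, and we apply Lemma~\ref{lem:davenport} to their incidence vectors.
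\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:group}]
Represent a vector $y$ by the $r$-set $\{(i,y_i):y_i\ne0\}$. This gives an $r$-graph on the vertex set $\{1,\dots,n\}\times G$ with average degree at least $d/|G|$. For large $n$, Theorem~\ref{thm:main} applies with $|G|n$ and $d/|G|$ in place of $n$ and $d$. In the union of the resulting trade, each pair $(i,g)$ occurs a multiple of $s$ times. As $G$ has exponent $s$, the corresponding vectors sum to zero.
\end{proof}

\subsection{The high-density regime}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
Take $\ell=1$ and $\lambda=(\varepsilon/3)\log n$. For large $n$ we have $6\log\log n\le\lambda\le\log n$, and the number of edges is at least
\[
\tfrac1r\,n^{r-r/s+\varepsilon}\ge e^{2\lambda}n^{r-r/s}.
\]
Proposition~\ref{prop:main} gives an $s$-trade with at most $9C\varepsilon^{-2}$ edges, where $C$ is the constant in that proposition.
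\end{proof}

\section*{AI declaration}
The results, proofs and text of this paper were produced by an AI system.

\begin{thebibliography}{99}
\small

\bibitem{AGP} W.~R. Alford, A.~Granville and C.~Pomerance, There are infinitely many Carmichael numbers, \emph{Ann. of Math.} 139 (1994), 703--722.

\bibitem{AFK} N.~Alon, S.~Friedland and G.~Kalai, Regular subgraphs of almost regular graphs, \emph{J. Combin. Theory Ser. B} 37 (1984), 79--91.

\bibitem{ALWZ} R.~Alweiss, S.~Lovett, K.~Wu and J.~Zhang, Improved bounds for the sunflower lemma, \emph{Ann. of Math.} 194 (2021), 795--815.

\bibitem{BKNPW} A.~S. Bandeira, D.~Kunisky, P.~Nizi\'c-Nikolac, L.~Pesenti and R.~Wang, The hypergraph Moore bound, arXiv:2607.14068.

\bibitem{CGLS} D.~Conlon, L.~Gishboliner, Y.~Levanzov and A.~Shapira, A new bound for the Brown--Erd\H{o}s--S\'os problem, \emph{J. Combin. Theory Ser. B} 158 (2023), 1--35.

\bibitem{CKLL} D.~Conlon, J.~H. Kim, C.~Lee and J.~Lee, Some advances on Sidorenko's conjecture, \emph{J. London Math. Soc.} 98 (2018), 593--608.

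\bibitem{EFRS} P.~Erd\H{o}s, R.~J. Faudree, C.~C. Rousseau and R.~H. Schelp, Subgraphs of minimal degree $k$, \emph{Discrete Math.} 85 (1990), 53--58.

\bibitem{Feige} U.~Feige, Small linear dependencies for binary vectors of low weight, in \emph{Building Bridges}, Springer, 2008, 283--307.

\bibitem{FW} U.~Feige and T.~Wagner, Generalized girth problems in graphs and hypergraphs, manuscript, 2016.

\bibitem{FKNP} K.~Frankston, J.~Kahn, B.~Narayanan and J.~Park, Thresholds versus fractional expectation-thresholds, \emph{Ann. of Math.} 194 (2021), 475--495.

\bibitem{GKM} V.~Guruswami, P.~K. Kothari and P.~Manohar, Algorithms and certificates for Boolean CSP refutation: smoothed is no harder than random, in \emph{Proc. 54th STOC}, 2022.

\bibitem{HJJS} Z.~Hunter, B.~Janzer, O.~Janzer and B.~Sudakov, Small subgraphs of large minimum degree, arXiv:2610.26763.

\bibitem{Janzer1} O.~Janzer, Rainbow Tur\'an number of even cycles, repeated patterns and blow-ups of cycles, \emph{Israel J. Math.} 253 (2023), 813--840.

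\bibitem{Janzer2} O.~Janzer, Disproof of a conjecture of Erd\H{o}s and Simonovits on the Tur\'an number of graphs with minimum degree 3, \emph{Int. Math. Res. Not.} (2023).

\bibitem{JMMS} O.~Janzer, A.~Methuku, A.~Milojevi\'c and B.~Sudakov, Power saving for the Brown--Erd\H{o}s--S\'os problem, \emph{Discrete Analysis} (2025).

\bibitem{JST} O.~Janzer, B.~Sudakov and I.~Tomon, Small subgraphs with large average degree, arXiv:2207.02170.

\bibitem{KW} P.~Kuang and Y.~Wang, A phase transition for small dense subhypergraphs, arXiv:2609.23720.

\bibitem{KZ} A.~Kupavskii and D.~Zakharov, Spread approximations for forbidden intersections problems, \emph{Adv. Math.} 445 (2024).

\bibitem{NV} A.~Naor and J.~Verstra\"ete, Parity check matrices and product representations of squares, \emph{Combinatorica} 28 (2008), 163--185.

\bibitem{Sarkaria} K.~S. Sarkaria, Tverberg's theorem via number fields, \emph{Israel J. Math.} 79 (1992), 317--320.

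\bibitem{Szegedy} B.~Szegedy, An information theoretic approach to Sidorenko's conjecture, arXiv:1406.6738.

\end{thebibliography}

\end{document}
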